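\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\ep}{\varepsilon}

\title{A Short Proof of the Characterization of\\ Random Utility with Unobservable Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kono, Saito and Sandroni characterize the random utility model by a nonredundant system of inequalities when some alternatives have no recorded choice frequencies. We give a short proof of both parts of their theorem. Sufficiency follows from one identity for the value function of a longest-path problem. Nonredundancy follows by comparing the inequalities on single rankings. No flow is constructed, and the only outside result used is the separating hyperplane theorem. We also show that on certain collections of menus their system needs one more inequality. We supply that inequality and determine exactly when it is needed.
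\end{abstract}

\section{Introduction}

Suppose that an analyst records how often alternatives are chosen from various menus, but that some alternatives never enter the records. She knows when they are on offer, and not how often each is picked. Could her records have come from a population of individuals with strict preferences? When nothing is missing, \citet{falmagne} shows that the answer is yes exactly when the polynomials of \citet{bm} are nonnegative. \citet{kss}, henceforth KSS, treat the case with unobservable alternatives. Their main theorem adds one inequality for each \emph{essential test collection} of menus, and states that no inequality of the resulting system can be dropped.

This paper has two aims. The first is to prove that theorem more simply. KSS turn the problem into one about network flows and derive a feasibility criterion from the maximum-flow theorem with lower bounds. They then narrow the cuts to be checked in three stages. For nonredundancy, which they regard as the hardest part, they construct and combine several families of signed flows.

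Our proof needs none of these steps. For sufficiency, we take an arbitrary linear function of the Block--Marschak polynomials and maximize it over rankings by dynamic programming. The level sets of the value function are test collections, and a summation by parts shows that the data cannot exceed the maximum. For nonredundancy, we show that each inequality is tight at some ranking at which any given other inequality is slack. A small perturbation of an average of such rankings then violates that inequality alone.

The second aim is to settle the range of the theorem. KSS state it for every collection of menus that is closed under taking supersets. In that generality their conditions are not sufficient, as the example below shows. One further inequality repairs the statement on every domain, and Proposition~\ref{prop:domain} identifies the domains on which it can be omitted. They include the leading case, in which all menus are available and at least two alternatives are observable. We therefore prove the characterization as KSS state it wherever it is true, and a corrected version elsewhere. Their nonredundancy statement holds without restriction, and we prove it in full.\footnote{Our references to the statements and proofs of KSS are to the arXiv version. There is a later revision \citep{kss26}, whose supplemental appendix also argues through flows. We have not compared the main text of that revision, which may treat the domain differently.}

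\subsection{Motivating Example}\label{sec:example}

Let $a$ and $b$ be observable and let $c$ and $d$ be unobservable. There are three menus, with the following frequencies.
\[
\begin{array}{c|cc}
 & a & b\\ \hline
\{a,b,c\} & 1 & 0\\
\{a,b,d\} & 1 & 0\\
\{a,b,c,d\} & 0 & 0
\end{array}
\]
Every observable Block--Marschak polynomial equals $0$ or $1$. There is no essential test collection, because every menu contains both observable alternatives. So the conditions of KSS hold. Yet the first two rows force everyone to rank $a$ first, and the third row says that nobody does.

What fails is the inequality
\[
\rho(\{a,b,c\},a)+\rho(\{a,b,d\},a)-\rho(\{a,b,c,d\},a)\le 1 .
\]
Here it coincides with condition (iii) of Theorem~\ref{thm:main}.

\subsection{Related Literature}

The closest work is KSS, and we know of no proof of their theorem other than theirs. The test collections, the inequalities attached to them, and the reading of those inequalities as probabilities are all due to them. Lemmas~\ref{lem:rank} and~\ref{lem:zero} below are elementary facts that also appear in their paper; we prove them directly. The case without unobservable alternatives is due to \citet{falmagne} and, for menus closed under supersets, to \citet{mcfadden}. The view of rankings as paths in the lattice of subsets comes from \citet{fiorini}. \citet{monderer} gives another proof of Falmagne's theorem, through random order values in cooperative games.

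The tools in our sufficiency proof are standard. Separation is the basis of the characterization of \citet{mr}; see \citet{stoye} for a brief proof and the online appendix of KSS for a version with unobservable alternatives. \citet{turansick} applies a theorem of the alternative to the flow constraints. The recursion over subsets goes back to \citet{hk}, and \citet{csz} use it, as a shortest-path problem, to optimize linear functions over random utility models. Passing from node potentials to their level sets is the usual step in duality proofs of cut conditions such as those of \citet{gale} and \citet{hoffman}. Our observation is that the longest-path potential is already zero or tight in the places where KSS must remove redundant conditions. It therefore leads directly to the short list of inequalities.

For complete data, the nonredundant inequalities were identified by \citet{suck} and \citet{fiorini}; see also \citet{ds}. \citet{ww} give a connectedness criterion for the nonredundancy of cut inequalities in general networks. We use the familiar polyhedral device of comparing the sets of vertices at which two inequalities are tight.

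\section{Model}

We follow the notation of KSS. A finite set $X$ of alternatives is partitioned into the \emph{observable} alternatives $\tX$ and the \emph{unobservable} alternatives $X^*$. The \emph{menus} form a collection $\cD$ of nonempty subsets of $X$. It is an \emph{upper set}: every subset of $X$ that contains a menu is a menu. Frequencies are recorded on
\[
\cM=\{(D,x)\mid D\in\cD,\ x\in D\cap\tX\}.
\]
We take $\tX$ and $\cD$ to be nonempty, since otherwise $\cM$ is empty and there is nothing to prove. In particular $X\in\cD$. We drop the braces around singletons.

\begin{definition}
For $\rho\in\R^{\cM}$ and $D\in\cD$, let $u(\rho,D)=1-\sum_{x\in D\cap\tX}\rho(D,x)$. The vector $\rho$ is a \emph{dataset} if $\rho\ge0$, $u(\rho,D)=0$ for all menus $D\subseteq\tX$, and $u(\rho,D)\ge0$ for all other menus.
\end{definition}

\subsection{Random-Utility Rationalization}

Let $\cL$ be the set of rankings (strict linear orders) of $X$. Each ranking $\succ$ generates a dataset $\rho^\succ$, in which $\rho^\succ(D,x)$ is $1$ if $x$ is the best element of $D$ and $0$ otherwise.

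\begin{definition}
A dataset is \emph{RU-rationalizable} if it is a convex combination of the datasets $\rho^\succ$, ${\succ}\in\cL$.
\end{definition}

\begin{definition}
For $\rho\in\R^{\cM}$ and $(D,x)\in\cM$, the \emph{Block--Marschak polynomial} is $K(\rho,D,x)=\sum_{E\supseteq D}(-1)^{|E\setminus D|}\rho(E,x)$.
\end{definition}

Since $\cD$ is an upper set, these sums are well defined, and inclusion--exclusion gives
\begin{equation}\label{eq:mobius}
\rho(D,x)=\sum_{E\supseteq D}K(\rho,E,x)\qquad\text{for all }(D,x)\in\cM .
\end{equation}

\subsection{Rankings as Paths}

An \emph{arc} is a pair $(S,S\cup x)$ with $S\subseteq X$ and $x\in X\setminus S$; we say that it \emph{adds} $x$. A \emph{path} is a sequence of consecutive arcs. We identify a ranking with the path from $\emptyset$ to $X$ that adds the alternatives from worst to best. We also identify $(D,x)\in\cM$ with the arc $(D\setminus x,D)$.

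\section{Main Results}

\begin{definition}
A \emph{test collection} with \emph{base} $A\subseteq\tX$ is a collection $\cC=\{A\cup E\mid E\in\cE\}$, where $\cE$ is a nonempty upper set of subsets of $X^*$. It is \emph{essential} if $\emptyset\ne A\ne\tX$ and $\cE\ne2^{X^*}$.
\end{definition}

The requirement $\cE\neq 2^{X^*}$ says that $A\notin\cC$. We need one collection that is not essential:
\[
\cT=\{D\in\cD\mid D\supsetneq\tX\}.
\]
It is empty if $X^*=\emptyset$, and otherwise it is a test collection with base $\tX$.

\begin{theorem}\label{thm:main}
(a) A dataset $\rho$ is RU-rationalizable if and only if:
\begin{itemize}
\item[(i)] $K(\rho,D,x)\ge0$ for every $(D,x)\in\cM$ with $1<|D|<|X|$;
\item[(ii)] for every essential test collection $\cC\subseteq\cD$,
\[
\sum_{(D,x):\,D\in\cC,\ D\cup x\notin\cC}K(\rho,D\cup x,x)\;-\sum_{(F,y):\,F\notin\cC,\ F\cup y\in\cC,\ y\in\tX}K(\rho,F\cup y,y)\;\ge\;0;
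\]
\item[(iii)] $\sum_{D\in\cT}\sum_{x\in\tX}K(\rho,D,x)\le1$.
\end{itemize}
(b) For each inequality in (i) or (ii), some dataset violates that inequality and satisfies all the others in (i)--(iii).
\end{theorem}

Theorem 3.2 of KSS is this statement with condition (iii) deleted. The next result says when the deletion is valid.

\begin{proposition}\label{prop:domain}
Every dataset that satisfies (i) and (ii) also satisfies (iii) if and only if at least one of the following holds:
\begin{itemize}
\item[(1)] $\tX\in\cD$ and $|\tX|\ge2$;
\item[(2)] $\cT$ has at most one minimal element.
\end{itemize}
\end{proposition}

Under (1) or (2), Theorem~\ref{thm:main} is thus exactly the theorem of KSS. Case (2) covers every domain with $|X^*|\le1$, as well as their transportation example. On all remaining domains, (i) and (ii) are insufficient, and (i)--(iii) is a nonredundant characterization.\footnote{KSS discard the test collections with base $\tX$ by an argument that uses $\tX\in\cD$ and $K(\rho,\tX,x)\ge0$. The second fact is not part of (i) when $|\tX|=1$.}

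\subsection{Intuition of the Proof}

At a single ranking, the slack in each inequality is $0$ or $1$. For (i), it records whether the path uses a given arc. For (ii) and (iii), it records whether the path enters the collection by adding an unobservable alternative. This gives necessity. It also reduces statement (b) to finding paths that do one of these things and not another.

For sufficiency, put arbitrary weights on the arcs in $\cM$ and weight zero on the others. Let $v(S)$ be the largest weight of a path from $\emptyset$ to $S$. Adding an unobservable alternative costs nothing, so it cannot lower $v$. Hence, among the menus with a given observable part, those on which $v$ exceeds a threshold form a test collection. This is where the inequalities in (ii) come from.

The same function explains which inequalities are absent. Only one path leads to a singleton, so the polynomials with $|D|=1$ receive coefficient zero. No weight is collected inside $X^*$, so the base $\emptyset$ never occurs. The base $\tX$ does occur, and it accounts for (iii). The appendix contains the complete proofs.

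\section{Concluding Remark}

The argument treats all upper sets of menus at once and does not assume Falmagne's theorem, which is the case $X^*=\emptyset$. It works entirely with the observed frequencies and never fills in the missing ones. For that reason it does not exhibit a rationalizing distribution. To compute one, or to bound the missing frequencies, the flow formulation of KSS remains the natural tool.

\appendix
\section*{Appendix}

\section{Proof of Statement (a) of Theorem~\ref{thm:main}}

\subsection{Two Lemmas}

For $S\in\cD$ and $\cC\subseteq\cD$, define
\[
\delta_\rho(S)=1\{S=X\}+\sum_{y\in\tX\setminus S}K(\rho,S\cup y,y)-\sum_{x\in S\cap\tX}K(\rho,S,x),
\qquad
\delta_\rho(\cC)=\sum_{S\in\cC}\delta_\rho(S).
\]
Let $\cC\subseteq\cD$ be a test collection. An arc that starts in $\cC$ leaves it if and only if it adds an observable alternative. An arc that ends in $\cC$ and adds an observable alternative starts outside $\cC$. So the inequality in (ii) reads $\delta_\rho(\cC)\ge0$. Also,
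\begin{equation}\label{eq:top}
\delta_\rho(\cC)=1-\sum_{S\in\cC}\sum_{x\in\tX}K(\rho,S,x)\qquad\text{if $\cC$ has base $\tX$.}
\end{equation}
So (iii) reads $\delta_\rho(\cT)\ge0$, unless $X^*=\emptyset$, when it is vacuous. Write $\partial\cC$ for the set of arcs that enter $\cC$ from outside by adding an unobservable alternative.

\begin{lemma}\label{lem:rank}
For every ranking $\succ$, every $(D,x)\in\cM$ and every test collection $\cC\subseteq\cD$,
\begin{align*}
K(\rho^\succ,D,x)&=1\{\succ\text{ uses the arc }(D\setminus x,D)\},\\
\delta_{\rho^\succ}(\cC)&=1\{\succ\text{ uses an arc of }\partial\cC\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $L$ consist of $x$ and the alternatives ranked below it. Then $K(\rho^\succ,D,x)=\sum_{D\subseteq E\subseteq L}(-1)^{|E\setminus D|}=1\{D=L\}$, which is the first formula.

If the path misses $\cC$, both sides of the second formula are zero. Otherwise it enters $\cC$ exactly once, since $\emptyset\notin\cC$ and a path that changes its observable part never returns. It then either leaves $\cC$ or ends at $X\in\cC$, so the positive terms of $\delta_{\rho^\succ}(\cC)$ total $1$. The subtracted terms total $1$ if it enters by adding an observable alternative, and $0$ otherwise.
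\end{proof}

For $A\subseteq\tX$, let $\cF_A=\{S\in\cD\mid S\cap\tX=A\}$. These collections partition $\cD$.

\begin{lemma}\label{lem:zero}
If $\rho$ is a dataset and $A\subseteq\tX$ is a menu, then $\delta_\rho(\cF_A)=0$.
\end{lemma}

\begin{proof}
Sum $\delta_\rho(S)$ over all $S\supseteq A$. Each $K(\rho,D,x)$ with $D\supseteq A$ appears once with a minus sign, and also once with a plus sign unless $x\in A$. By \eqref{eq:mobius},
\[
\sum_{A\subseteq B\subseteq\tX}\delta_\rho(\cF_B)=1-\sum_{x\in A}\sum_{D\supseteq A}K(\rho,D,x)=u(\rho,A)=0 .
\]
The claim follows by downward induction on $|A|$.
\end{proof}

\subsection{Main Proof of Statement (a)}

The inequalities (i)--(iii) are affine in $\rho$ and hold at every $\rho^\succ$ by Lemma~\ref{lem:rank}. Hence they are necessary.

Conversely, let the dataset $\rho$ satisfy (i)--(iii), and abbreviate $K(\rho,D,x)$ and $\delta_\rho$ to $K(D,x)$ and $\delta$. Since $K(X,x)=\rho(X,x)$, we have $K(D,x)\ge0$ whenever $|D|>1$.

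\medskip\noindent\textbf{Step 1: Separation.}
Fix $w\in\R^{\cM}$. Give the arc $(D\setminus x,D)$ weight $w(D,x)$ if $(D,x)\in\cM$, and give all other arcs weight zero. For $S\subseteq X$, let $v(S)$ be the largest total weight of a path from $\emptyset$ to $S$, with $v(\emptyset)=0$. By Lemma~\ref{lem:rank}, $v(X)=\max_{\succ}\sum_{\cM}w(D,x)K(\rho^\succ,D,x)$. It suffices to show that
\begin{equation}\label{eq:goal}
\sum_{(D,x)\in\cM}w(D,x)K(D,x)\le v(X).
\end{equation}
Indeed, if \eqref{eq:goal} holds for every $w$, no hyperplane strictly separates $K(\rho,\cdot)$ from the convex hull of the finitely many vectors $K(\rho^\succ,\cdot)$. So $K(\rho,\cdot)$ is a convex combination of them, and by \eqref{eq:mobius} $\rho$ is the same combination of the $\rho^\succ$.

\medskip\noindent\textbf{Step 2: The identity.}
The function $v$ has three properties.
\begin{itemize}
\item[(V1)] $v(D)\ge v(D\setminus x)+w(D,x)$ for $(D,x)\in\cM$, with equality if $|D|=1$.
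\item[(V2)] $v(S\cup z)\ge v(S)$ for $z\in X^*$.
\item[(V3)] $v(S)=0$ if $S\notin\cD$ or $S\subseteq X^*$.
\end{itemize}
The inequalities come from extending a best path by one arc. The equality in (V1) holds because only one path leads to a singleton, and (V3) holds because no path to such an $S$ uses an arc in $\cM$.

Since $v$ vanishes outside $\cD$, collecting the coefficient of each $K(D,x)$ gives
\[
\sum_{S\in\cD}v(S)\delta(S)=v(X)+\sum_{\cM}\big[v(D\setminus x)-v(D)\big]K(D,x).
\]
Therefore
\begin{equation}\label{eq:key}
\begin{split}
v(X)-\sum_{\cM}w(D,x)K(D,x)={}&\sum_{\cM}\big[v(D)-v(D\setminus x)-w(D,x)\big]K(D,x)\\
&+\sum_{S\in\cD}v(S)\delta(S).
\end{split}
\end{equation}
By (V1), every term of the first sum on the right is nonnegative. It remains to treat the second sum.

\medskip\noindent\textbf{Step 3: Level sets.}
For $A\subseteq\tX$ and $t\ge0$, put $\cC_{A,t}=\{S\in\cF_A\mid v(S)>v(A)+t\}$. By (V2), $v\ge v(A)$ on $\cF_A$, so
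\[
\sum_{S\in\cF_A}v(S)\delta(S)=v(A)\,\delta(\cF_A)+\int_0^\infty\delta(\cC_{A,t})\,dt .
\]
The first term on the right is zero, by Lemma~\ref{lem:zero} if $A\in\cD$ and by (V3) if not.

Suppose that $\cC_{A,t}$ is nonempty. By (V2) it is a test collection contained in $\cD$. It omits $A$, and $A\ne\emptyset$ by (V3). If $A\ne\tX$, it is essential, and $\delta(\cC_{A,t})\ge0$ by (ii). If $A=\tX$, it is contained in $\cT$, whose members have at least two elements, and $\delta(\cC_{A,t})\ge\delta(\cT)\ge0$ by \eqref{eq:top} and (iii).

Summing over $A$ shows that the second sum in \eqref{eq:key} is nonnegative. This proves \eqref{eq:goal}. \qed

\section{Proof of Statement (b) of Theorem~\ref{thm:main}}

\subsection{Two Lemmas}

By a \emph{constraint} we mean an inequality $g\ge0$ from (i)--(iii), written with $K$ or $\delta$ as above, or one of the inequalities in the definition of a dataset: $\rho(D,x)\ge0$, or $u(\rho,D)\ge0$ with $D\not\subseteq\tX$. We omit (iii) if $X^*=\emptyset$. Each $g$ is affine, and $g(\succ):=g(\rho^\succ)$ is always $0$ or $1$.

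For $g$ in (i), let $\partial g$ consist of the corresponding arc. For $g$ in (ii) or (iii), let $\partial g=\partial\cC$, where $\cC$ is the corresponding collection. By Lemma~\ref{lem:rank}, $g(\succ)=1$ exactly when $\succ$ uses an arc of $\partial g$. The set $\partial g$ is never empty: if $\cC$ has base $A\notin\cC$, then every path from $A$ to $A\cup X^*$ uses an arc of $\partial\cC$.

\begin{lemma}\label{lem:perturb}
Let $f$ be a constraint in (i)--(iii). Suppose that for every other constraint $g$ there is a ranking $\succ_g$ with $f(\succ_g)=0$ and $g(\succ_g)=1$. Then some dataset violates $f$ and no other constraint.
\end{lemma}

\begin{proof}
Let $\sigma$ be the average of the datasets $\rho^{\succ_g}$, so that $f(\sigma)=0$ and $g(\sigma)>0$ for every other $g$. Choose $\succ$ with $f(\succ)=1$ and put $\rho=(1+\ep)\sigma-\ep\rho^\succ$. Then $f(\rho)=-\ep$, while every other $g(\rho)$ is positive for small $\ep>0$. The equations $u(\rho,D)=0$ for menus $D\subseteq\tX$ are preserved by affine combinations. So $\rho$ is a dataset.
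\end{proof}

\begin{lemma}\label{lem:avoid}
Let $f$ be a constraint in (i) or (ii). Every arc $e\notin\partial f$ is used by some ranking with $f(\succ)=0$.
\end{lemma}

\begin{proof}
Let $f$ be in (i), with arc $(D\setminus x,D)$. One endpoint $S$ of this arc is not an endpoint of $e$, and $S\ne\emptyset,X$ because $1<|D|<|X|$. Take any ranking that uses $e$. If it passes through $S$, interchange the alternatives added just before and just after $S$. This changes the node $S$ and no other node. The resulting ranking uses $e$ and misses $S$.

Let $f$ be in (ii), and write $e=(S,S\cup y)$. Add the alternatives in the order
\[
S\cap X^*,\qquad S\cap\tX,\qquad y,\qquad\text{the rest of }\tX,\qquad\text{the rest of }X^*.
\]
Apart from $e$, every arc that adds an unobservable alternative ends at a set whose observable part is $\emptyset$ or $\tX$. No such arc is in $\partial f$.
\end{proof}

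\subsection{Main Proof of Statement (b)}

Fix $f$ in (i) or (ii), and let $g$ be another constraint. By the two lemmas, it suffices to find an arc $e\notin\partial f$ such that $g(\succ)=1$ for every ranking that uses $e$.

\medskip\noindent\textbf{Case 1:} $g$ is $\rho(D,x)$, or $g$ is $u(\rho,D)$ and we pick $x\in D\cap X^*$. Take $e=(X\setminus x,X)$, which puts $x$ first. No arc of $\partial f$ ends at $X$.

\medskip\noindent\textbf{Case 2:} $g$ is in (i). Take its own arc. The set $\partial f$ consists either of a different arc or of arcs that add unobservable alternatives.

\medskip\noindent\textbf{Case 3:} $g$ is in (ii) or (iii), with collection $\cC$ and base $A$. Any arc of $\partial\cC$ will do, unless $f$ comes from a collection $\cC'\ne\cC$ with the same base. In that event, take a path from $A$ to $A\cup X^*$ through a set that belongs to exactly one of $\cC$ and $\cC'$. The path enters each collection once and then stays in it, so it enters them by different arcs. Let $e$ be the arc by which it enters $\cC$. \qed

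\section{Proof of Proposition~\ref{prop:domain}}

We may assume $\cT\ne\emptyset$, since otherwise (2) holds and (iii) is vacuous. Under (1), equation \eqref{eq:mobius} shows that the left side of (iii) equals $1-\sum_{x\in\tX}K(\rho,\tX,x)$, which is at most $1$ by (i). Under (2), $\cT$ consists of the supersets of one menu $D_0$, and the left side of (iii) equals $\sum_{x\in\tX}\rho(D_0,x)\le1$.

Now suppose that (1) and (2) both fail. We check the hypothesis of Lemma~\ref{lem:perturb} for the constraint $f$ in (iii). Note that $f(\succ)=0$ whenever $\succ$ reaches a member of $\cT$ by adding an observable alternative. In particular, this holds whenever $\succ$ ranks an observable alternative first.

\medskip\noindent\textbf{Case 1:} $g$ is $\rho(D,x)$. Rank $x$ first.

\medskip\noindent\textbf{Case 2:} $g$ is in (i) or (ii). Take an arc $(D\setminus x,D)\in\partial g$. Then $D\ne\tX$, because (1) fails. If $D\in\cT$, then $g$ is in (i) and $x$ is observable, so any ranking that uses the arc will do. Otherwise some $y\in\tX$ lies outside $D$, and we take a ranking that uses the arc and ranks $y$ first.

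\medskip\noindent\textbf{Case 3:} $g$ is $u(\rho,D)$ with $D\not\subseteq\tX$. The menu $D\cup\tX$ belongs to $\cT$ and is not its least element, because (2) fails. So some $S\in\cT$ does not contain $D$. Take a ranking that reaches $S$ by adding an observable alternative. Its best element of $D$ lies in $D\setminus S\subseteq X^*$, so $g(\succ)=1$.

\medskip
By Lemma~\ref{lem:perturb}, some dataset satisfies (i) and (ii) and violates (iii). \qed

\end{document}
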